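# Threshold asymptotics for a supercritical inverse-square tail from one zero-free solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skibsted and Wang found the oscillatory low-energy asymptotics of the resolvent and the phase shift for radial Schrödinger operators with an attractive $r^{-2}$ tail beyond the Hardy threshold. We deduce both theorems from one elementary estimate on the quotient of two solutions of the radial equation. The proof uses no parametrix, no Fredholm theory and no case distinctions. It also gives the expansion in closed form, with better error bounds, under a weaker hypothesis at the origin.

## 1. Introduction

### Setting

Let $q$ be real and continuous on $(0,\infty)$, and put $\tau=-d^2/dr^2+q$. Assume that, for some $\sigma,\epsilon,\epsilon'>0$,

$$
q(r)=-\frac{\sigma^2+1/4}{r^2}+w(r),\qquad |w(r)|\le Cr^{-2-\epsilon}\qquad(r\ge1), \tag{1}
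$$

$$
q(r)\ge-\frac1{4r^2}-Cr^{\epsilon'-2}\qquad(r\le1). \tag{2}
$$

Then $\tau$ is bounded below on $C_c^\infty(0,\infty)$ (see §2.3). Let $H$ be its Friedrichs extension, and let $R(k)=(H-k^2)^{-1}$. Fix a smooth real cutoff $\chi$, equal to $1$ near $0$ and to $0$ for large $r$. A solution of $\tau y=zy$ is *regular* if $\chi y\in D(H)$.

Write $\langle r\rangle=(1+r^2)^{1/2}$, $\mathcal H_s=\langle r\rangle^{-s}L^2(0,\infty)$, $r_<=\min(r,r')$ and $r_>=\max(r,r')$. Fix $\theta\in(0,\pi/2)$ and put

$$
S^+=\{k\neq0:0<\arg k\le\theta\},\qquad S^-=\{k\ne0:\pi-\theta\le\arg k<\pi\}.
$$

Powers of $k$ are defined with $\arg k\in[0,\pi]$.

### Previous results

Skibsted and Wang [SW] consider $-\Delta+U(|x|)$ on $\mathbb R^d$, $d\ge2$, with form domain $H^1(\mathbb R^d)$. Here $U$ is real and continuous on $(0,\infty)$, with $U=-\gamma r^{-2}+O(r^{-2-\epsilon})$ at infinity and $U=O(r^{\epsilon'-2})$ at zero. They study the reduced operator $H_l$ in an angular momentum sector where $\sigma^2:=\gamma-(l+d/2-1)^2>0$. Its potential

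$$
q=\big((l+d/2-1)^2-\tfrac14\big)r^{-2}+U
$$

satisfies (1) and (2). The form norm is equivalent to the $H^1$ norm, and $C_c^\infty(\mathbb R^d\setminus\{0\})$ is dense in $H^1(\mathbb R^d)$. Hence $H_l$ is the Friedrichs extension $H$, also when $(d,l)=(2,0)$.

The main theorem of [SW] states that, as $k\to0$ in $S^\pm$,

$$
\big\|R(k)-R_0^\pm-f^\pm\,|u\rangle\langle u|\big\|_{\mathcal H_s\to\mathcal H_{-s}}=O(|k|^{s'-1})
\quad\text{if } 1<s'<s\le1+\tfrac\epsilon2,\ s'\le3. \tag{3}
$$

Here $R_0^\pm$ are zero-energy Green's functions and $u$ is a real nonzero regular solution of $\tau u=0$. The coefficients $f^\pm$ are finite rational functions of $k^{-2i\sigma}$, and $\operatorname{Im}f^\pm$ has no limit at $k=0$.

Their second theorem concerns the phase $D(k)$ of a regular solution $C\sin(kr+D(k))+o(1)$ at energy $k^2>0$. This phase is defined modulo $\pi$, and the physical phase shift is $D+(d-3+2l)\pi/4$. For a continuous choice of $D$ they prove that

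$$
D(k)+\sigma\ln k-\sigma^{\rm per}(\sigma\ln k+C_1)\ \text{ converges as }k\downarrow0 \tag{4}
$$

for some real $C_1$, where $\sigma^{\rm per}(t)=\operatorname{Arg}(1-e^{-\pi\sigma+2it})$.

The proof in [SW] is the only proof of (3) that I know. There is related work on the exactly solvable inverse-square operators [DR], on Jost solutions and Green's functions of perturbed Bessel operators [DF], and on near-threshold bound states for such tails [MEF].

### The result

We shall see that $\tau\phi=0$ has a unique solution with $\phi(r)=r^{1/2+i\sigma}(1+o(1))$ at infinity. It has no zeros, and $\phi/|\phi|$ has a limit $e^{i\alpha}$ as $r\to0$. Define

$$
u=\operatorname{Im}(e^{-i\alpha}\phi),\qquad R_0^+(r,r')=\frac{e^{-i\alpha}}{\sigma}\,u(r_<)\phi(r_>),\qquad R_0^-(r,r')=\overline{R_0^+(r,r')},
$$

and, with $\eta=\arg\big(2^{i\sigma}\Gamma(1+i\sigma)\big)$,

$$
\xi=e^{-\pi\sigma+2i(\eta-\alpha)}k^{-2i\sigma},\qquad f^+=\frac{2i}\sigma\,\frac{\xi}{1-\xi},\qquad f^-=\frac{2i}\sigma\,\frac1{1-\xi}.
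$$

**Theorem.** *Assume (1) and (2). Let $0<\delta<\epsilon$ and $\delta\le2$.*

**(a)** *The function $u$ is a real nonzero regular solution of $\tau u=0$. The $R_0^\pm$ are zero-energy Green's functions: for $s>1$ they are bounded from $\mathcal H_s$ to $\mathcal H_{-s}$, and $\tau R_0^\pm g=g$ and $\chi R_0^\pm g\in D(H)$ for $g\in\mathcal H_s$. The function $f^\pm$ is bounded on $S^\pm$, and $\operatorname{Im}f^\pm$ has no limit as $k\to0$ along any ray of $S^\pm$.*

**(b)** *For every $s>1+\delta$, as $k\to0$ in $S^\pm$,*

$$
\big\|\langle r\rangle^{-s}\big(R(k)-R_0^\pm-f^\pm|u\rangle\langle u|\big)\langle r\rangle^{-s}\big\|_{\rm HS}=O(|k|^\delta).
$$

**(c)** *For small $k>0$ the phase has a continuous branch satisfying*

$$
D(k)=-\sigma\ln k+\sigma^{\rm per}(\sigma\ln k+\alpha-\eta)+\eta-\alpha-\frac\pi4+O(k^\delta).
$$

Under the conditions in (3), the number $\delta=s'-1$ is admissible and $s>1+\delta$. So (a) and (b) contain the main theorem of [SW] at full strength. Part (c) contains (4), because continuous branches differ by a constant.

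### What is new

The main contribution is the proof. For a zero-free solution $y$, put

$$
G[y](r,r')=\int_0^{r_<}\frac{y(r)\,y(r')}{y(x)^2}\,dx. \tag{5}
$$

The resolvent kernel is $G[\psi_k]$, where $\psi_k$ is the outgoing solution at energy $k^2$. The whole main term $R_0^++f^+|u\rangle\langle u|$ is $G[\phi_k]$, where $\phi_k=\phi-\zeta\bar\phi$ is a zero-energy solution and $|\zeta|<1$. So it suffices to estimate the quotient $\psi_k/\phi_k$. The steps of [SW] are replaced as follows.

| In [SW] | Here |
|---|---|
| Model resolvent, glued parametrix, Fredholm inversion | Formula (5) |
| Two injectivity arguments using flux, positivity and unique continuation | The inequality $\lvert\zeta\rvert<1$ |
| Identification of the rank-one term by duality | One Wronskian |
| Additional arguments for non-compactly supported perturbations and for $(d,l)=(2,0)$ | Not needed |
| A separate three-step proof for the phase shift | The same quotient, evaluated at $r=0$ |

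The statement also improves. The restriction $s\le1+\epsilon/2$ disappears, and the condition $\delta<\epsilon/2$ on the exponent becomes $\delta<\epsilon$. The norm is Hilbert–Schmidt, the phase shift formula has a rate, and only a lower bound on $q$ is needed at the origin.

The individual tools are classical. The use of a zero-free complex solution goes back to Milne's amplitude–phase method [M]. Reduction of order and Sturm comparison are in [H, Ch. XI]. The link between principal solutions and the Friedrichs extension is due to Rellich and Kalf [K]. Volterra equations for a multiplicative correction are standard; see [O, CSST]. Apart from textbook operator theory, the proof quotes only three formulas for Bessel functions.

## 2. The quotient estimate

Let $S=S^+\cup(0,\infty)$. Constants are independent of $k$ and of the space variables, and $A\asymp B$ means $C^{-1}B\le A\le CB$. The Wronskian is $W(y_1,y_2)=y_1y_2'-y_1'y_2$.

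Put $\omega(z)=(1+|z|)^{-1/2}e^{-\operatorname{Im}z}$. Call a family of functions $\rho_k$, indexed by small $k\in S$, *tame* on an interval $I$ if

$$
|\rho_k(r)|\asymp\omega(kr)\quad\text{and}\quad|\rho_k(r)-1|\le C(|k|\langle r\rangle)^\delta\qquad(r\in I).
$$

A tame family satisfies

$$
\left|\frac{\rho_k(r)\rho_k(r')}{\rho_k(x)^2}-1\right|\le C\min\big\{1,(|k|\langle r_>\rangle)^\delta\big\}\qquad(x,r,r'\in I,\ x\le r_<). \tag{6}
$$

Indeed, the fraction is bounded because $\omega(kr)$ decreases in $r$. If $|k|\langle r_>\rangle\le1$, then $|\rho_k(x)|$ is bounded below and each factor is $1+O((|k|\langle r_>\rangle)^\delta)$.

### 2.1. The pure inverse-square equation

We use the following facts, with asymptotics uniform in $S$ [DLMF, 10.4.7, 10.2.2, 10.2.5]:

$$
\sinh(\pi\sigma)H^{(1)}_{-i\sigma}=J_{i\sigma}-e^{-\pi\sigma}J_{-i\sigma},
$$

$$
J_\mu(z)=\frac{(z/2)^\mu}{\Gamma(1+\mu)}\big(1+O(z^2)\big)\quad(z\to0),\qquad
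H^{(1)}_\mu(z)\sim\sqrt{\frac2{\pi z}}\,e^{i(z-\mu\pi/2-\pi/4)}\quad(z\to\infty).
$$

Put $h=2^{i\sigma}\Gamma(1+i\sigma)\sinh(\pi\sigma)H^{(1)}_{-i\sigma}$ and $h_0(z)=z^{i\sigma}-e^{-\pi\sigma+2i\eta}z^{-i\sigma}$. Then, for some $c_\sigma>0$,

$$
h(z)=h_0(z)+O(|z|^2)\quad(z\to0),\qquad h(z)\sim c_\sigma z^{-1/2}e^{i(z+\eta-\pi/4)}\quad(z\to\infty). \tag{7}
$$

For $k\in S$, the functions

$$
Y_k(r)=k^{-i\sigma}\sqrt r\,h(kr),\qquad Z_k(r)=k^{-i\sigma}\sqrt r\,h_0(kr)=r^{1/2+i\sigma}-\zeta r^{1/2-i\sigma}
$$

solve $-y''-(\sigma^2+\frac14)r^{-2}y=zy$ with $z=k^2$ and $z=0$, respectively. Here

$$
\zeta=e^{-\pi\sigma+2i\eta}k^{-2i\sigma},\qquad|\zeta|=e^{-\sigma(\pi-2\arg k)}\le e^{-\sigma(\pi-2\theta)}<1. \tag{8}
$$

In particular, $|h_0|\asymp1$ on $S$ and $|Z_k|\asymp\sqrt r$.

The function $h$ has no zero in $S$. To see this, suppose $h(k)=0$, so that $Y_k(1)=0$. If $k>0$, then $Y_k$ is a multiple of a real solution, contradicting (7). Otherwise $Y_k$ is an $L^2$ eigenfunction of a self-adjoint Dirichlet problem on $(1,\infty)$ with the non-real eigenvalue $k^2$, which is impossible.

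By (7) and continuity, therefore, $|h/h_0|\asymp\omega$ and $|h/h_0-1|\le C\min(1,|z|^2)\le C|z|^\delta$ on $S$. Thus **$Y_k/Z_k$ is tame on $(0,\infty)$.**

### 2.2. Adding the perturbation

Let $Y$ be any of $r^{1/2+i\sigma}$, $Z_k$, $Y_k$. By §2.1 and (6), $|Y(t)/Y(x)|^2\le Ct/x$ for $x\le t$. Define

$$
(T_Yn)(r)=\int_r^\infty\!\!\int_x^\infty\frac{Y(t)^2}{Y(x)^2}\,w(t)\,n(t)\,dt\,dx.
$$

By (1),

$$
|T_Yn(r)|+r|(T_Yn)'(r)|\le Cr^{-\epsilon}\sup_{t\ge r}|n(t)|\qquad(r\ge1).
$$

Fix $a\ge1$, independent of $k$, such that $\|T_Y\|\le1/3$ on the bounded continuous functions on $[a,\infty)$. Then $n_Y=(1-T_Y)^{-1}1$ satisfies

$$
|n_Y-1|\le\tfrac12,\qquad|n_Y-1|+r|n_Y'|\le Cr^{-\epsilon},\qquad(Y^2n_Y')'=wY^2n_Y. \tag{9}
$$

The last identity says that $Yn_Y$ solves $\tau y=zy$, with the same $z$ as $Y$. Extend these three solutions to $(0,\infty)$ and call them $\phi$, $\phi_k$, $\psi_k$, respectively. Thus

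$$
\tau\phi=\tau\phi_k=0,\qquad\tau\psi_k=k^2\psi_k.
$$

Letting $r\to\infty$ gives $W(\bar\phi,\phi)=2i\sigma$. Hence $\phi$ has no zeros, and $\phi,\bar\phi$ form a basis of zero-energy solutions. No nontrivial combination of $r^{i\sigma}$ and $r^{-i\sigma}$ tends to $0$ at infinity, so a zero-energy solution that is $o(\sqrt r)$ vanishes. This proves the uniqueness of $\phi$. With (8), it also gives

$$
\phi_k=\phi-\zeta\bar\phi,\qquad|\phi_k|\asymp|\phi|\quad\text{on all of }(0,\infty). \tag{10}
$$

### 2.3. The origin

**Lemma 1.** *For all $r>0$,*

$$
m(r)^2:=|\phi(r)|^2\int_0^r|\phi|^{-2}\le Cr(1+|\ln r|).
$$

*Proof.* On $(0,1)$ the function $p=r^{1/2}|\ln r|^{3/4}$ satisfies

$$
\frac{p''}p=-\frac1{4r^2}-\frac3{16r^2\ln^2r},\qquad p(r)^2\int_0^rp^{-2}=2r|\ln r|.
$$

By (2), $q\ge p''/p$ on some interval $(0,b]$ with $b<1$. Let $v$ solve $\tau v=0$ with the same Cauchy data as $p$ at $b$. Then

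$$
\big(p^2(v/p)'\big)'=(q-p''/p)\,pv.
$$

So on any interval $(c,b]$ where $v>0$, we have $(v/p)'\le0$ and hence $v\ge p$. It follows that $v$ has no zero in $(0,b]$ and that $v/p$ is nonincreasing there. Therefore

$$
v(r)^2\int_0^rv^{-2}\le p(r)^2\int_0^rp^{-2}=2r|\ln r|\qquad(r\le b).
$$

By reduction of order, $\phi=v\,(c_1+c_2\int_0^rv^{-2})$. Here $c_1\ne0$, since $\phi$ is not a multiple of a real function. Thus $|\phi|\asymp v$ on $(0,b]$. On $[b,\infty)$ we have $|\phi|\asymp\sqrt r$, and the lemma follows. ∎

Since $(\arg\phi)'=\sigma|\phi|^{-2}$ is integrable at $0$, the limit $e^{i\alpha}$ of $\phi/|\phi|$ exists. Note that $\zeta=e^{2i\alpha}\xi$.

The function $p$ also gives the semiboundedness stated in §1. Extend $p|_{(0,b]}$ to a positive $C^2$ function that is constant for large $r$. Then $q-p''/p$ is bounded below, and $\int(|y'|^2+(p''/p)|y|^2)=\int p^2|(y/p)'|^2\ge0$ for $y\in C_c^\infty(0,\infty)$.

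### 2.4. Comparing the two energies

**Proposition 2.** *The family $\rho_k=\psi_k/\phi_k$ is tame on $(0,\infty)$. For small $k\in S$, the limit $\rho_k(0)=\lim_{r\to0}\rho_k(r)$ exists and is continuous in $k$.*

*Proof.* First consider $[a,\infty)$. Applying (6) to $Y_k/Z_k$ and using $\delta<\epsilon$, we get

$$
\|T_{Y_k}-T_{Z_k}\|\le C|k|^\delta\int_a^\infty\frac1x\int_x^\infty t^{\delta-1-\epsilon}\,dt\,dx\le C|k|^\delta.
$$

Hence $n_{Y_k}-n_{Z_k}=(1-T_{Y_k})^{-1}(T_{Y_k}-T_{Z_k})n_{Z_k}$ is uniformly $O(|k|^\delta)$. By (9), $\rho_k=(Y_k/Z_k)(n_{Y_k}/n_{Z_k})$ is therefore tame on $[a,\infty)$.

On $[a,a+1]$, both $y=\psi_k-\phi_k$ and $y''=qy-k^2\psi_k$ are now $O(|k|^\delta)$. By Taylor's formula, so is $y'(a)$. Thus

$$
A_k:=W(\phi_k,\psi_k)(a)=W(\phi_k,y)(a)=O(|k|^\delta).
$$

Next consider $(0,a]$. We have $\phi_k^2\rho_k'=W(\phi_k,\psi_k)$ and $(\phi_k^2\rho_k')'=-k^2\phi_k^2\rho_k$. Integrating twice gives

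$$
\rho_k(r)=\rho_k(a)-A_k\int_r^a\phi_k^{-2}-k^2\int_r^a\Big(\phi_k(t)^2\int_r^t\phi_k^{-2}\Big)\rho_k(t)\,dt. \tag{11}
$$

By (10) and Lemma 1, the first integral and the expression in parentheses are uniformly bounded. So $M=\max_{[r,a]}|\rho_k-1|$ satisfies

$$
M\le C|k|^\delta+C|k|^2(1+M),
$$

with $C$ independent of $r$. For small $k$ this gives $M\le C|k|^\delta$, which proves tameness on $(0,a]$.

By dominated convergence, $\rho_k(0)$ exists and is given by (11) with $r=0$. Dominated convergence also shows that $T_{Y_k}$ is norm-continuous in $k$, and then that $n_{Y_k}(a)$ and $n_{Y_k}'(a)$ are continuous in $k$. So the Cauchy data of $\psi_k$ at $a$ are continuous in $k$, and hence so is $\rho_k(t)$ for each $t>0$. By (11), so is $\rho_k(0)$. ∎

## 3. The Green's kernel

The next lemma is standard. We prove it to show that (5) has the correct boundary condition in every case, including $(d,l)=(2,0)$.

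**Lemma 3.** *Let $y$ be a zero-free solution of $\tau y=zy$ with $|y|\asymp|\phi|$ near $0$. Put $\hat y(r)=y(r)\int_0^ry^{-2}$, so that $G[y](r,r')=\hat y(r_<)y(r_>)$.*

1. *The regular solutions of $\tau v=zv$ are exactly the multiples of $\hat y$.*
2. *If $\tau v=zv$ and $v/\phi\to0$ as $r\to0$, then $v=W(y,v)\,\hat y$.*
3. *For $g\in C_c(0,\infty)$ we have $(\tau-z)G[y]g=g$. The function $G[y]g$ is a multiple of $\hat y$ near $0$ and a multiple of $y$ near infinity.*

*Proof.* By reduction of order, $\hat y$ is a solution with $W(y,\hat y)=1$. Part 2 follows by integrating $(v/y)'=W(y,v)y^{-2}$ from $0$. Part 3 follows by differentiating

$$
(G[y]g)(r)=y(r)\int_0^r\hat yg+\hat y(r)\int_r^\infty yg.
$$

For part 1, recall that $D(H)=\{v\in\mathcal Q:\tau v\in L^2\}$, where $\mathcal Q$ is the form domain. The space $\mathcal Q$ contains every $H^1$ function that vanishes near $0$. In particular it contains

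$$
y_c(r)=\mathbf 1_{r>c}\,\chi(r)\,y(r)\int_c^ry^{-2}\qquad(c>0).
$$

By Lemma 1, the $y_c$ are uniformly bounded and converge to $\chi\hat y$ in $L^2$ as $c\to0$. On $(c,\infty)$, the function $\tau y_c$ equals $zy_c$ plus uniformly bounded terms supported in $\operatorname{supp}\chi'$. Since $y_c(c)=0$, the form values

$$
\int\big(|y_c'|^2+q|y_c|^2\big)=\int_c^\infty\bar y_c\,\tau y_c
$$

stay bounded. Weak compactness in $\mathcal Q$ gives $\chi\hat y\in\mathcal Q$. Also $\tau(\chi\hat y)\in L^2$, so $\hat y$ is regular.

Finally, $H$ is symmetric and commutes with complex conjugation. So any regular solution $v$ satisfies

$$
0=\int\big(\chi v\,\tau(\chi\hat y)-\chi\hat y\,\tau(\chi v)\big)=W(v,\hat y),
$$

and is a multiple of $\hat y$. ∎

By (10) and Proposition 2, the lemma applies to $\phi$, to $\phi_k$ and, for small $k$, to $\psi_k$.

## 4. Proof of the theorem

It suffices to treat the sign $+$. Indeed, $k\mapsto-\bar k$ exchanges $S^+$ and $S^-$ and conjugates the resolvent kernel. Moreover $\overline{\xi(-\bar k)}=1/\xi(k)$, so $\overline{f^+(-\bar k)}=f^-(k)$.

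**Proof of (a).** By the definition of $\alpha$, we have $u/\phi\to0$ as $r\to0$. From $W(\bar\phi,\phi)=2i\sigma$ we get $W(\phi,u)=\sigma e^{i\alpha}$. By Lemma 3, $u=\sigma e^{i\alpha}\hat\phi$ is a nonzero regular solution, and $R_0^+=G[\phi]$.

By the definition of $m$,

$$
\int_0^{r_<}\frac{|\phi(r)\phi(r')|}{|\phi(x)|^2}\,dx\le m(r)m(r'). \tag{12}
$$

Lemma 1 gives $m\in\mathcal H_{-s}$ for $s>1$, so $R_0^+:\mathcal H_s\to\mathcal H_{-s}$ is bounded. Lemma 3 gives $\tau R_0^+g=g$ and $\chi R_0^+g\in D(H)$ for $g\in C_c(0,\infty)$. Both extend to $\mathcal H_s$ by density: if $g_j\to g$ in $\mathcal H_s$, the equation shows that $R_0^+g_j$ also converges in $H^2_{\rm loc}(0,\infty)$, and $H$ is closed.

By (8), $f^+$ is bounded. As $k\to0$ along a ray, $\xi$ runs infinitely often around a circle $|\xi|=\lambda$ with $0<\lambda<1$. So $\operatorname{Im}f^+$ takes both values $\frac{2\lambda}{\sigma(1-\lambda)}$ and $-\frac{2\lambda}{\sigma(1+\lambda)}$ arbitrarily close to $k=0$.

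**Proof of (b).** Let $k\in S^+$ be small. Then $k^2\notin\mathbb R$. Also $\psi_k$ and $\psi_k''=(q-k^2)\psi_k$ decay exponentially, so $\psi_k\in H^2(1,\infty)$. For $g\in C_c(0,\infty)$, Lemma 3 now gives $G[\psi_k]g\in D(H)$ and $(H-k^2)G[\psi_k]g=g$. Thus $R(k)$ has kernel $G[\psi_k]$.

Next, (10) can be written as

$$
\phi_k=(1-\xi)\phi+2i\xi e^{i\alpha}u.
$$

Hence $W(\phi_k,u)=\sigma e^{i\alpha}(1-\xi)$, and Lemma 3(2) gives the exact identity

$$
G[\phi_k](r,r')=\frac{u(r_<)\,\phi_k(r_>)}{\sigma e^{i\alpha}(1-\xi)}=R_0^+(r,r')+f^+u(r)u(r').
$$

The remainder in (b) therefore has kernel

$$
G[\psi_k]-G[\phi_k]=\int_0^{r_<}\frac{\phi_k(r)\phi_k(r')}{\phi_k(x)^2}\left(\frac{\rho_k(r)\rho_k(r')}{\rho_k(x)^2}-1\right)dx.
$$

By Proposition 2, (6), (10) and (12), its modulus is at most

$$
C|k|^\delta\langle r\rangle^\delta\langle r'\rangle^\delta\,m(r)m(r').
$$

So the Hilbert–Schmidt norm in (b) is at most

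$$
C|k|^\delta\int_0^\infty\langle r\rangle^{2\delta-2s}\,r(1+|\ln r|)\,dr.
$$

The integral is finite because $s>1+\delta$.

**Proof of (c).** Let $k>0$ be small. As $r\to0$,

$$
\frac{\psi_k}{|\phi|}=\rho_k\,\frac{\phi-\zeta\bar\phi}{|\phi|}\longrightarrow L_k:=\rho_k(0)\,e^{i\alpha}(1-\xi)\ne0.
$$

So the real solution $u_k=\operatorname{Im}(\psi_k/L_k)$ satisfies $u_k/\phi\to0$, and it is regular by Lemma 3. By (7) and (9), as $r\to\infty$,

$$
\psi_k(r)=c_\sigma k^{-1/2}e^{i(kr-\sigma\ln k+\eta-\pi/4)}+o(1).
$$

Hence $u_k=C(k)\sin(kr+D(k))+o(1)$, with $C(k)>0$ and

$$
D(k)=-\sigma\ln k+\eta-\alpha-\frac\pi4-\operatorname{Arg}(1-\xi)-\operatorname{Arg}\rho_k(0).
$$

By Lemma 3(1), every regular solution is a multiple of $u_k$, so this is the phase. Since $\bar\xi=e^{-\pi\sigma+2i(\sigma\ln k+\alpha-\eta)}$, we have

$$
-\operatorname{Arg}(1-\xi)=\sigma^{\rm per}(\sigma\ln k+\alpha-\eta).
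$$

By Proposition 2, $\operatorname{Arg}\rho_k(0)$ is continuous in $k$ and is $O(k^\delta)$. This completes the proof. ∎

**Remark.** In [SW, §§3–4], estimate (3) is also stated for a class of half-line potentials with more general local singularities, and with $\tau-i$ applied to the remainder $E_k$. Those potentials satisfy (1) and (2). That version follows from the theorem as well, because $\tau E_k=k^2R(k)$ and $R(k):\mathcal H_s\to\mathcal H_{-s}$ is uniformly bounded for small $k\in S^\pm$.
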